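\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{A Short Proof of Global Well-Posedness and Scattering for the Elliptic-Elliptic Davey-Stewartson System in $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Rosenzweig's theorem that $L^2(\R^2)$ solutions of the elliptic-elliptic Davey-Stewartson system are global, scatter, and obey a spacetime bound depending only on the mass. The mass is arbitrary in the defocusing case and smaller than that of the ground state in the focusing case. The main step is a self-improving inequality for the high frequencies of an arbitrary solution, uniform in the time interval. It follows from one bilinear estimate, proved by transport of mass, whose weight dominates the low-frequency nonlocal potential pointwise. The argument uses no $U^p$ or $V^p$ spaces, no cube decompositions, no normal forms, and no time-dependent frequency projections.
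\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Davey-Stewartson system}
The elliptic-elliptic Davey-Stewartson system (eeDS)
\[
(i\p_t+\Delta)u=(\mu|u|^2+\p_1\phi)u,\qquad \Delta\phi=-\p_1|u|^2,\qquad (t,x)\in\R\times\R^2,
\]
belongs to a family of models for packets of water waves going back to \cite{DS}. It is \emph{defocusing} if $\mu=1$ and \emph{focusing} if $\mu=-1$. Eliminating $\phi$ gives
\begin{equation}\label{eq:DS}
(i\p_t+\Delta)u=F(u):=\V(|u|^2)u,\qquad \V:=\mu-\frac{\p_1^2}{\Delta}.
\end{equation}
The mass, the energy, and the scattering size on an interval $I$ are
\[
M(f)=\|f\|_2^2,\qquad E(f)=\tfrac12\|\nabla f\|_2^2+\tfrac14W(f),\qquad S_I(u)=\int_I\int_{\R^2}|u|^4\,dx\,dt,
\]
where $W(f):=\int\V(|f|^2)|f|^2\,dx$.

\begin{mydef}[Solution, blowup, scattering]
A \emph{solution} on an interval $I$ is a function $u\in C(I;L^2)\cap L^4_{loc}(I;L^4)$ satisfying Duhamel's formula for \eqref{eq:DS}. For a maximal solution defined at $t=0$, we write $S_{\geq0}(u)$ and $S_{\leq0}(u)$ for the scattering sizes on the two halves of its lifespan. It \emph{blows up forward} if $S_{\geq0}(u)=\infty$. It \emph{scatters forward} if it exists for all $t\geq0$ and $e^{-it\Delta}u(t)$ converges in $L^2$ as $t\to\infty$. The backward notions are analogous.
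\end{mydef}

We take two classical facts about \eqref{eq:DS} as known.

\begin{thm}[Local theory, \cite{GS}; cf.\ \cite{CW}]\label{thm:LWP}
Each $f\in L^2(\R^2)$ is the value at $t=0$ of a unique maximal solution $u_f$. Its lifespan is open and its mass is constant. If it does not blow up in a given time direction, then it scatters in that direction. If $M(f)$ is small, then $S_\R(u_f)\lesssim M(f)^2$.
\end{thm}

Let $Q$ be a ground state of the focusing equation, that is, a positive solution of $\Delta Q-Q=F(Q)$ of least action \cite{Cip}. Set $M_*=M(Q)$ if $\mu=-1$ and $M_*=\infty$ if $\mu=1$.

\begin{thm}[Sharp Gagliardo-Nirenberg inequality, \cite{PSSW}]\label{thm:GN}
For all $f\in H^1(\R^2)$,
\begin{equation}\label{eq:GN}
W(f)\geq-\frac{2}{M_*}M(f)\|\nabla f\|_2^2 .
\end{equation}
\end{thm}

For $\mu=1$ this says $W\geq0$, which holds because $\V$ has symbol $\xi_2^2/|\xi|^2$. For $\mu=-1$ the solution $e^{it}Q$ does not scatter, so the threshold in the next theorem is sharp.

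\subsection{Main result}
We reprove the following theorem of Rosenzweig \cite{Ros}.

\begin{thm}[Main result]\label{thm:main}
Let $\mu\in\{\pm1\}$ and $u_0\in L^2(\R^2)$, and assume $M(u_0)<M(Q)$ if $\mu=-1$. Then the solution of \eqref{eq:DS} with $u(0)=u_0$ is global, scatters in both time directions, and satisfies
\[
\|u\|_{L^4_{t,x}(\R\times\R^2)}\leq C(\|u_0\|_{2}),
\]
where $C:[0,\sqrt{M_*})\to[0,\infty)$ is nondecreasing and $C(0)=0$.
\end{thm}

Besides Theorems \ref{thm:LWP} and \ref{thm:GN} and textbook harmonic analysis, the proof quotes only two linear results: the Strichartz estimates and the profile decomposition. No result of \cite{Ros} is used, nor any large-data theorem for the nonlinear Schr\"odinger equation (NLS).

\subsection{Outline of the proof}

\subsubsection{Review of earlier work}
For the cubic NLS on $\R^2$, the analogue of Theorem \ref{thm:main} is due to Killip, Tao, and Visan \cite{KTV} for radial data and to Dodson \cite{D15,D16} in general. Dodson's proof follows the concentration compactness/rigidity scheme of Kenig and Merle \cite{KM}. Its core is a long-time Strichartz estimate, a tool he introduced in \cite{D12}. In two dimensions this estimate is difficult because the endpoint $L^2_tL^\infty_x$ Strichartz estimate fails. Rosenzweig \cite{Ros} extended the method to \eqref{eq:DS}. His long-time estimate uses $U^2$ norms on nested families of intervals, a decomposition into frequency cubes, three bilinear estimates, and a normal form transformation. Ma, Miao, Rosenzweig, and Zheng \cite{MMRZ} recently gave a simpler argument for the Hartree equation in dimensions $d\geq3$, and they note that it does not simplify \cite{Ros}. We know of no other proof of Theorem \ref{thm:main}.

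Two further recent papers are the closest to ours in method. Wang \cite{Wang} reproves Dodson's defocusing theorem by a modified energy argument. He derives from the local conservation laws a high-frequency Duhamel estimate that is uniform in the time interval. His scattering results concern local nonlinearities with nonnegative potential, so they cover neither the nonlocal term nor the focusing sign. Su and Zhao \cite{SZ} treat the cubic NLS in $H^s(\R^3)$, $s>1/2$. They pair high-frequency mass with low-frequency energy across hyperplanes, through a weight with narrow Fourier support, and obtain a recurrence in the frequency threshold.

\subsubsection{Concentration compactness}
If the theorem fails, there is a blowup solution of minimal mass. Its forward lifespan splits into intervals $I_j$ of unit scattering size. On $I_j$ it is concentrated at a frequency scale $N_j\leq1$ around a center $\xi_j$. This step follows \cite{Ker,TVZ,KTV}.

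\subsubsection{Long-time Strichartz estimate}
Let $\alpha(\lambda)$ be the sum of a Strichartz norm and a bilinear norm of $P_{>\lambda}u$ on a time interval. For \emph{any} solution with $\alpha(\lambda)\leq1$, and for $\nu\gg\lambda$, we prove
\begin{equation}\label{eq:introstep}
\alpha(8\nu)\lesssim\min_t\|P_{>\lambda}u(t)\|_2+(\lambda/\nu)^{1/2}\alpha(\nu)+\alpha(\lambda)^2 .
\end{equation}
Iteration gains any fixed power of the frequency ratio, which more than pays for joining many intervals. A short induction then shows that on $I_0\cup\dots\cup I_{n-1}$ the quantity $\alpha(\lambda)$ is small once $\lambda\gg\sum_{j<n}N_j$.

\subsubsection{Rigidity}
We keep Dodson's dichotomy. If $\sum N_j<\infty$, the solution lies in $H^3$ and violates conservation of energy, as in \cite{KTV,D16}. If $\sum N_j=\infty$, we use a frequency-localized interaction Morawetz inequality \cite{CKSTT}, in the form of Planchon and Vega \cite{PV}. Its weight has a slowly varying radius, an idea of Dodson \cite{D15} that \cite{Ros} applied to eeDS with both signs.

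\subsection{Simplifications in the DS setting}
Three difficulties are singled out in \cite{Ros}. We indicate what becomes of each.

\subsubsection{Asymptotic orthogonality}
The function $|\V(|v|^2)|^{1/2}$ lies in $L^4_{t,x}$ and transforms like $|v|$. So the usual decoupling of profiles applies to it, and no case analysis is needed.

\subsubsection{Bilinear estimates}
This is the main saving. A wave with frequencies $\xi\cdot\omega\geq\nu\gg1$ overtakes the low-frequency mass in the direction $\omega$. Measuring how much mass has been overtaken gives a local smoothing estimate with the weight $q=\jp{\cdot}^{-2}*|P_{\leq100}u|^2$. The kernel $\jp{x}^{-2}$ is not integrable on $\R^2$, but only its integrability along lines matters. It also has exactly the decay of the kernel of $\V$, so $q$ dominates the low-frequency potential pointwise.

The overtaking functional is of a known type. It goes back to Glimm's interaction potential \cite{Gl}, is related to the physical-space bilinear estimates of \cite{PV,TZ}, and is a mass-mass analogue of the functional in \cite{SZ}. Dodson \cite{D16} already used interaction identities to prove long-time estimates, and bilinear norms with a supremum over translations appear in \cite{IT,SZ,Wang}. Our contribution is the use of the weight $q$, the closed inequality \eqref{eq:introstep}, and the induction built on it.

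\subsubsection{Interaction Morawetz estimate}
Our Morawetz weight has compact Fourier support. Its truncation errors are then bounded by the lemma already used for the bilinear estimate. The nonlocal term is handled by compactness of the stress tensor in $L^1_{t,x}$, for both signs at once.

\subsection{Organization of the paper}
Section \ref{sec:pre} fixes notation, and Section \ref{sec:MMB} constructs the minimal blowup solution. Section \ref{sec:norms} defines the norms. Section \ref{sec:LTS} proves the long-time Strichartz estimate, assuming a bilinear estimate whose proof occupies Section \ref{sec:BSE}. Sections \ref{sec:RFC} and \ref{sec:QS} exclude the two blowup scenarios.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
The Fourier transform is unitary, $\jp{f,g}=\int f\bar g\,dx$, $\jp{x}=(1+|x|^2)^{1/2}$, and $\tau_yf=f(\cdot-y)$. Fourier supports and convolutions always refer to the spatial variable. Repeated indices $k,l\in\{1,2\}$ are summed. A \emph{block} is a nonempty finite set of consecutive nonnegative integers.

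Fix a smooth, radial, radially nonincreasing $\varphi$ with $\varphi=1$ on $|\xi|\leq1$ and $\varphi=0$ on $|\xi|\geq2$. Let $P^{\xi_0}_{\leq\lambda}$ have symbol $\varphi((\xi-\xi_0)/\lambda)$, and let $P^{\xi_0}_{>\lambda}=1-P^{\xi_0}_{\leq\lambda}$. We omit $\xi_0$ when it is zero. These operators are convolutions with measures of total variation $O(1)$, and
\begin{equation}\label{eq:recenter}
P^{\xi}_{>\lambda}=P^{\xi}_{>\lambda}P^{\xi'}_{>\lambda'}\qquad\text{if }|\xi-\xi'|+2\lambda'\leq\lambda .
\end{equation}

Let $G$ be the group of maps $gf(x)=Ne^{i\vartheta+ix\cdot\xi_0}f(N(x-x_0))$. We call $N$, $x_0$, $\xi_0$ the scale, position, and frequency of $g$. The associated spacetime map is
\[
\Gamma_gu(t,x)=Ne^{i\vartheta+ix\cdot\xi_0-it|\xi_0|^2}u\big(N^2t,N(x-x_0-2t\xi_0)\big).
\]
The maps $\Gamma_g$, time translations, and the time reversal $u\mapsto\bar u(-t)$ preserve \eqref{eq:DS}, the free equation, the mass, and the scattering size.

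\subsection{Basic harmonic analysis}
The operator $\V$ is self-adjoint, preserves real functions, commutes with translations and dilations, and is bounded on $L^r$ for $1<r<\infty$.

\begin{lemma}\label{lem:HA}
\begin{enumerate}[(i)]
\item The kernel of $\V P_{\leq4}$ is $O(\jp{x}^{-2})$.
\item For $\nu\geq1$ we have $P_{>8\nu}=\sum_{\omega\in\{\pm e_1,\pm e_2\}}\Pi_\omega$, where $\Pi_\omega$ is a multiplier with real symbol supported in $\{\xi\cdot\omega\geq4\nu\}$. It is bounded on $L^r$, $1<r<\infty$, and on $L^2(q\,dx)$ for every weight $q=\jp{\cdot}^{-2}*\rho$ with $0\leq\rho\in L^1$. The bounds are independent of $\nu$ and $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
A dyadic decomposition bounds the kernel in (i) by $C\sum_{n\leq3}4^n\jp{2^nx}^{-3}\lesssim\jp{x}^{-2}$.

For (ii), multiply the symbol of $P_{>8\nu}$ by a smooth homogeneous partition of unity subordinate to the cones $\{\xi\cdot\omega>|\xi|/2\}$. Mikhlin's theorem gives the $L^r$ bounds. Each symbol is bounded together with its gradient, so multiplication by it is bounded on $H^1$, and by duality on $H^{-1}$. Thus $\Pi_\omega$ is bounded on $L^2(\jp{x-y}^{-2}dx)$ for $y=0$, and by translation for every $y$. Integrate the squared inequality against $\rho(y)\,dy$.
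\end{proof}

\subsection{Linear estimates}
Call $(p,r)$ admissible if $1/p+1/r=1/2$ and $2<p\leq\infty$. For admissible pairs $(p,r)$, $(\tilde p,\tilde r)$ and any interval containing $t_0$, the Strichartz estimates \cite[Theorem 2.3]{Tao} state that
\[
\|\psi\|_{L^p_tL^r_x}\lesssim\|\psi(t_0)\|_2+\|(i\p_t+\Delta)\psi\|_{L^{\tilde p'}_tL^{\tilde r'}_x}.
\]
H\"older's inequality gives
\begin{equation}\label{eq:tri}
\|\V(f_1\bar f_2)f_3\|_{L^{4/3}_{t,x}}\lesssim\|f_1f_2\|_{L^2_{t,x}}\|f_3\|_{L^4_{t,x}} .
\end{equation}
Hence each admissible norm of a solution on $I$ is $O(M(u)^{1/2}+S_I(u)^{3/4})$. In particular $u\in L^3_tL^6_x$ and $F(u)\in L^1_tL^2_x$ on compact intervals.

Given $\phi\in L^2$, the same estimates show that $u\mapsto e^{it\Delta}\phi+i\int_t^\infty e^{i(t-s)\Delta}F(u(s))\,ds$ is a contraction on a small ball of $L^4([T,\infty)\times\R^2)$ for large $T$. So there is a solution, of mass $M(\phi)$, with $e^{-it\Delta}u(t)\to\phi$ as $t\to\infty$. The same holds at $-\infty$.

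\section{Minimal mass blowup solutions}\label{sec:MMB}

\subsection{Overview}
Let $L(m)$ be the supremum of $S_I(u)$ over all solutions $u$ of mass at most $m$, on all intervals $I$. Put $M_c=\sup\{m:L(m)<\infty\}$, which is positive by Theorem \ref{thm:LWP}. If $M_c\geq M_*$, then Theorem \ref{thm:main} follows from Theorem \ref{thm:LWP}, with $C(r)=L(r^2)^{1/4}$. \emph{We assume from now on that $M_c<M_*$}, and seek a contradiction.

\begin{thm}[Admissible blowup solution]\label{thm:adm}
There is a maximal solution $u$ of mass $M_c$, blowing up forward, with the following properties. Define $t_j$ by $S_{[0,t_j]}(u)=j$, and let $I_j=[t_j,t_{j+1}]$ for $j\geq0$. There are $g_j\in G$, with scales $N_j\leq1$, positions $x_j$, and frequencies $\xi_j$, such that $\xi_0=0$ and:
\begin{enumerate}[(i)]
\item for some constant $C_0$ and all $j$,
\[
C_0^{-1}\leq N_j^2|I_j|\leq C_0,\qquad C_0^{-1}\leq N_{j+1}/N_j\leq C_0,\qquad|\xi_{j+1}-\xi_j|\leq C_0N_j;
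\]
\item the functions $u_j=\Gamma_{g_j}^{-1}[(1_{I_j}u)(t_j+\cdot)]$ form a precompact subset of $L^4(\R\times\R^2)$, and their values $u_j(t)$ form a precompact subset of $L^2(\R^2)$.
\end{enumerate}
\end{thm}

We call such a solution \emph{admissible}. Put $\chi_{j,R}(t,x)=\varphi\big(N_j(x-x_j-2(t-t_j)\xi_j)/R\big)$. A bounded family of operators that converges strongly converges uniformly on compact sets. Hence (ii) implies
\begin{equation}\label{eq:loc}
\lim_{R\to\infty}\sup_j\Big(\|P^{\xi_j}_{>RN_j}u\|_{(L^\infty_tL^2_x\cap L^4_{t,x})(I_j)}+\|(1-\chi_{j,R})u\|_{(L^\infty_tL^2_x\cap L^4_{t,x})(I_j)}\Big)=0 .
\end{equation}

\subsection{Stability}

\begin{lemma}[Stability]\label{lem:stab}
Let $0\in I$, and let $\tilde u\in C(I;L^2)$ solve $(i\p_t+\Delta)\tilde u=F(\tilde u)+e$ with $\|\tilde u\|_{L^4_{t,x}(I)}\leq\Lambda$. Let $f\in L^2$, and suppose that
\[
\eps:=\|e^{it\Delta}(f-\tilde u(0))\|_{L^4_{t,x}(I)}+\|e\|_{L^{4/3}_{t,x}(I)}
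\]
is small enough in terms of $\Lambda$. Then $u_f$ exists on $I$, and $\|u_f-\tilde u\|_{L^4_{t,x}(I)}\lesssim_\Lambda\eps$.
\end{lemma}
\begin{proof}
By symmetry consider $t\geq0$. Split this part of $I$ into $O_\Lambda(1)$ consecutive intervals on which $\|\tilde u\|_{L^4_{t,x}}\leq\eta$, a small absolute constant. Let $z_n$ be the $L^4_{t,x}$ norm of $u_f-\tilde u$ on the $n$th interval, up to a time $T$ in the lifespan of $u_f$. Duhamel's formula from time $0$ and \eqref{eq:tri} give
\[
z_n\lesssim\eps+\sum_{n'\leq n}(\eta^2z_{n'}+z_{n'}^3).
\]
Induction on $n$ and continuity in $T$ yield $z_n\lesssim_n\eps$. By Theorem \ref{thm:LWP}, $u_f$ exists throughout $I$.
\end{proof}

Together with the Strichartz estimates, this shows that $f\mapsto u_f$ is continuous into $C_tL^2_x\cap L^4_{t,x}$ on compact subintervals of the lifespan.

\subsection{Concentration compactness}

\begin{thm}[Linear profile decomposition, \cite{MV}; see also \cite{TVZ,KV}]\label{thm:prof}
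Let $f_n$ be bounded in $L^2(\R^2)$. Along a subsequence, there are $\phi^j\in L^2$ (possibly zero), $g^j_n\in G$, and $s^j_n\in\R$, for $j\geq1$, such that $r^J_n=f_n-\sum_{j\leq J}g^j_ne^{is^j_n\Delta}\phi^j$ satisfies
\[
\lim_{n\to\infty}\Big(M(f_n)-\sum_{j\leq J}M(\phi^j)-M(r^J_n)\Big)=0\ \text{ for each }J,\qquad\lim_{J\to\infty}\limsup_{n\to\infty}\|e^{it\Delta}r^J_n\|_{L^4_{t,x}}=0.
\]
The parameters are asymptotically orthogonal. In particular, the maps $\Gamma^j_nv=\Gamma_{g^j_n}[v(\cdot+s^j_n)]$ satisfy
\begin{equation}\label{eq:orth}
\lim_{n\to\infty}\|(\Gamma^j_nv)(\Gamma^{j'}_nw)\|_{L^2_{t,x}}=0\qquad\text{for }j\neq j'\text{ and }v,w\in L^4(\R\times\R^2).
\end{equation}
\end{thm}

\begin{prop}[Palais-Smale condition]\label{prop:PS}
Suppose that $\limsup M(f_n)\leq M_c$ and that $S_{\geq0}(u_{f_n})$ and $S_{\leq0}(u_{f_n})$ both tend to $\infty$. Then along a subsequence $g_nf_n$ converges in $L^2$ for some $g_n\in G$.
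\end{prop}
\begin{proof}
Apply Theorem \ref{thm:prof}. After passing to a subsequence and modifying the profiles, we may assume for each $j$ that $s^j_n\equiv0$ or $s^j_n\to\pm\infty$.

Suppose first that $M(\phi^j)<M_c$ for all $j$. Let $v^j$ be a maximal solution with $\|v^j(s^j_n)-e^{is^j_n\Delta}\phi^j\|_2\to0$. Each $v^j$ is global with finite scattering size, and $\sum_jS_\R(v^j)<\infty$ by the small data bound. Put
\[
v^j_n=\Gamma^j_nv^j,\qquad\tilde u^J_n=\sum_{j\leq J}v^j_n+e^{it\Delta}r^J_n .
\]
Then $\|\tilde u^J_n(0)-f_n\|_2\to0$, and by \eqref{eq:orth} the quantity $\limsup_nS_\R(\tilde u^J_n)$ is bounded uniformly in $J$. The error of $\tilde u^J_n$ in the equation is $\sum_{j\leq J}F(v^j_n)-F(\tilde u^J_n)$. By \eqref{eq:tri}, the difference $F(\tilde u^J_n)-F(\sum_{j\leq J}v^j_n)$ tends to zero in $L^{4/3}_{t,x}$ as $n\to\infty$ and then $J\to\infty$.

There remain finitely many terms $\V(v^a_n\overline{v^b_n})v^c_n$ with $a,b,c$ not all equal. Those with $a\neq b$ tend to zero by \eqref{eq:tri} and \eqref{eq:orth}. If $a=b\neq c$, put $w=|\V(|v^a|^2)|^{1/2}\in L^4_{t,x}$. Then $|\V(|v^a_n|^2)|=|\Gamma^a_nw|^2$, so
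\[
\|\V(|v^a_n|^2)v^c_n\|_{L^{4/3}_{t,x}}\leq\|w\|_{L^4_{t,x}}\|(\Gamma^a_nw)(\Gamma^c_nv^c)\|_{L^2_{t,x}}\to0 .
\]
For a fixed large $J$, Lemma \ref{lem:stab} now bounds $S_\R(u_{f_n})$ for all large $n$, contrary to the hypothesis.

So one profile has mass $M_c$, and mass decoupling gives $f_n=g_ne^{is_n\Delta}\phi+o_{L^2}(1)$. If $s_n\to\infty$, then $\|e^{it\Delta}f_n\|_{L^4_{t,x}([0,\infty))}\to0$. Lemma \ref{lem:stab} with $\tilde u=0$ then gives $S_{\geq0}(u_{f_n})\to0$, which is false. The case $s_n\to-\infty$ is symmetric. Hence $s_n\equiv0$ and $g_n^{-1}f_n\to\phi$.
\end{proof}

\subsection{Further refinements}

\begin{proof}[Proof of Theorem \ref{thm:adm}]
Let $\mathcal B$ be the set of $f$ of mass $M_c$ for which $u_f$ blows up in both directions. It is invariant under $G$, the flow, and conjugation, and it is closed by Lemma \ref{lem:stab}. Since $L(M_c+1/n)=\infty$, time translation provides a sequence satisfying the hypotheses of Proposition \ref{prop:PS}. By Lemma \ref{lem:stab} the solution issuing from its limit blows up in both directions, so the limit has mass exactly $M_c$. Thus $\mathcal B$ is nonempty. By Proposition \ref{prop:PS}, every sequence in $\mathcal B$ has a subsequence converging modulo $G$.

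\emph{A compact set of representatives.} For $f\neq0$ define $N(f)>0$ by
\[
\iint e^{-|\xi-\eta|^2/N(f)^2}|\hat f(\xi)|^2|\hat f(\eta)|^2\,d\xi\,d\eta=\tfrac12M(f)^2 .
\]
The function $N$ is continuous on $L^2\setminus\{0\}$, and $N(gf)/N(f)$ is the scale of $g$. Let
\[
\mathcal K_R=\Big\{f\in\mathcal B:N(f)=1,\ \int_{|x|>R}|f|^2+\int_{|\xi|>R}|\hat f|^2\leq M_c/4\Big\}.
\]
This closed set is compact. Indeed, if $g_nh_n\in\mathcal K_R$ and $h_n$ converges, then the scales of $g_n$ converge to a positive limit, and the localization condition bounds their positions and frequencies. Moreover, $\mathcal K_R$ meets every $G$-orbit in $\mathcal B$ when $R$ is large. Otherwise we could choose $f_n\in\mathcal B$ whose orbit misses $\mathcal K_n$, and arrange along a subsequence that $N(f_n)=1$ and $f_n$ converges. Then $f_n\in\mathcal K_n$ for large $n$, which is absurd. Fix such a set $\mathcal K=\mathcal K_R$.

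\emph{Bounding the scale.} Take a solution $w$ with data in $\mathcal B$, and compact intervals $J_n$ with $S_{J_n}(w)=2n$. Let $s_n$ maximize $N(w(t))$ on $J_n$. After passing to a subsequence and possibly reversing time, $S_{J_n\cap[s_n,\infty)}(w)\geq n$. Write $w(s_n)\in Gf_n$ with $f_n\in\mathcal K$; we may assume $f_n\to f$. Then $N(u_{f_n}(t))\leq1$ whenever $t\geq0$ and $S_{[0,t]}(u_{f_n})\leq n$. By continuous dependence, $u=u_f$ satisfies $N(u(t))\leq1$ on its whole forward lifespan.

\emph{Conclusion.} Choose $g_j$ with $g_j^{-1}u(t_j)\in\mathcal K$ and $g_0=1$. Then $N_j=N(u(t_j))\leq1$. For $h\in\mathcal K$ define $T(h)$ by $S_{[0,T(h)]}(u_h)=1$. As $S_{[0,t]}(u_h)$ is strictly increasing in $t$, the function $T$ is continuous on $\mathcal K$. Hence $T(\mathcal K)$ is compact in $(0,\infty)$, the set $\{1_{[0,T(h)]}u_h:h\in\mathcal K\}$ is compact in $L^4_{t,x}$, and $\{u_h(t):h\in\mathcal K,\ 0\leq t\leq T(h)\}$ is compact in $L^2\setminus\{0\}$. This proves (ii) and the first bound in (i). Finally, $u_j(N_j^2|I_j|)$ lies in the last compact set. It is also the image of an element of $\mathcal K$ under an element of $G$ with scale $N_{j+1}/N_j$ and frequency $(\xi_{j+1}-\xi_j)/N_j$. This gives the other two bounds.
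\end{proof}

\section{Long-time Strichartz norms}\label{sec:norms}

In Sections \ref{sec:norms}--\ref{sec:BSE}, except where it is called admissible, $u$ is an arbitrary solution of mass at most $M_c$ on a compact interval $I$. Spacetime norms are taken over $I\times\R^2$, and \emph{implicit constants depend only on $M_c$}.

\begin{mydef}[$X$ and $Y$ norms]
With $V=\V(|u|^2)$, set
\[
\|f\|_{Y(I)}^2=\sup_{y\in\R^2}\int_I\int(|u|^2+|V|)\,|\tau_yf|^2\,dx\,dt,\qquad\|f\|_{X(I)}=\|f\|_{L^\infty_tL^2_x}+\|f\|_{L^3_tL^6_x}+\|f\|_{Y(I)},
\]
and
\[
\alpha(\lambda)=\|P_{>\lambda}u\|_{X(I)},\qquad\beta(\lambda)=\min_{t\in I}\|P_{>\lambda}u(t)\|_2 .
\]
\end{mydef}

The $X$ norm is subadditive in $I$, and it is unchanged when the same symmetry is applied to $u$ and $f$. It is invariant under spatial translations of $f$ alone, so the operators $P^\xi_{>\lambda}$ are uniformly bounded on $X$. By H\"older's inequality,
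\begin{equation}\label{eq:X4}
\|f\|_{L^4_{t,x}}\leq\|f\|_X,\qquad\|f\|_Y\lesssim\|u\|_{L^4_{t,x}}\|f\|_{L^4_{t,x}} .
\end{equation}
In particular $\alpha(\lambda)<\infty$. The function $\beta$ is nonincreasing.

We write $f^\sharp$ for any function $\sigma*|f|$, where $\sigma$ is a time-independent positive measure of mass $O(1)$ that may change at each occurrence. The Minkowski and Cauchy-Schwarz inequalities give
\begin{equation}\label{eq:sharp}
\|u^\sharp f^\sharp\|_{L^2_{t,x}}\lesssim\|f\|_Y,\qquad\|V^\sharp f^\sharp f^\sharp\|_{L^1_{t,x}}\lesssim\|f\|_Y^2 .
\end{equation}
Throughout Sections \ref{sec:LTS} and \ref{sec:BSE} we put
\[
\ell=P_{\leq1}u,\qquad h=P_{>1}u,\qquad V_\ell=\V(|\ell|^2).
\]
Since $\big||u|^2-|\ell|^2\big|\leq u^\sharp|h|$, we have
\begin{equation}\label{eq:dens}
\big\||u|^2-|\ell|^2\big\|_{L^2_{t,x}}+\|V-V_\ell\|_{L^2_{t,x}}\lesssim\alpha(1).
\end{equation}

\section{Long-time Strichartz estimate}\label{sec:LTS}

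\subsection{Overview}

\begin{thm}[Long-time Strichartz estimate]\label{thm:LTS}
Let $u$ be admissible, and let $K_n=\sum_{j<n}N_j$. There are constants $A\geq2$, $C_1$, and $C_2\geq C_0$ such that for all integers $n\geq1$, $s\geq0$ and all $\lambda\geq C_2K_n$,
\[
\|P_{>A^s\lambda}u\|_{X([0,t_n])}\leq2C_1\min_{0\leq t\leq t_n}\|P_{>\lambda}u(t)\|_2+A^{-4s}.
\]
\end{thm}

The proof rests on the weight
\[
q(t)=\jp{\cdot}^{-2}*|P_{\leq100}u(t)|^2 .
\]
As $\ell=P_{\leq1}P_{\leq100}u$, Cauchy-Schwarz gives $|\ell|^2\lesssim|\check\varphi|*|P_{\leq100}u|^2$. We also have $V_\ell=\V P_{\leq4}|\ell|^2$ and $\jp{\cdot}^{-2}*|\check\varphi|\lesssim\jp{\cdot}^{-2}$. So Lemma \ref{lem:HA}(i) yields the pointwise bound
\begin{equation}\label{eq:dom}
|\ell|^2+|V_\ell|\lesssim q .
\end{equation}
The following estimate is proved in Section \ref{sec:BSE}.

\begin{prop}[Bilinear estimate]\label{prop:bil}
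Suppose $\alpha(1)\leq1$. Let $|\omega|=1$ and $\nu\geq500$. Let $\psi\in C(I;L^2)$ have Fourier support in $\{\xi\cdot\omega\geq\nu\}$ and solve $(i\p_t+\Delta)\psi=f\in L^1_tL^2_x$. Then
\[
\nu\sup_{y\in\R^2}\|q^{1/2}\tau_y\psi\|_{L^2_{t,x}}^2\lesssim\|\psi\|^2_{L^\infty_tL^2_x}+\|\psi f\|_{L^1_{t,x}} .
\]
\end{prop}

\subsection{Step 1: Raising the frequency}

\begin{prop}\label{prop:step}
If $\alpha(\lambda)\leq1$ and $\nu\geq500\lambda$, then
\[
\alpha(8\nu)\lesssim D:=\beta(\lambda)+(\lambda/\nu)^{1/2}\alpha(\nu)+\alpha(\lambda)^2 .
\]
\end{prop}
\begin{proof}
By scaling, let $\lambda=1$. By Lemma \ref{lem:HA}(ii) it suffices to show $\|w\|_X\lesssim D$ for $w=\Pi_\omega u$.

\emph{The nonlinearity.} Expand $F(\ell+h)$, and let $\mathcal R$ collect the terms with at least two factors $h$. Put two such factors in $L^3_tL^6_x$ and the third in $L^\infty_tL^2_x$. Since $\V$ is bounded on $L^3$ and $L^{3/2}$, this gives $\|\mathcal R\|_{L^{3/2}_tL^{6/5}_x}\lesssim\alpha(1)^2$. In the terms linear in $h$, replace $h$ by $h'=P_{>\nu}u$, and set
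\[
F_\nu=V_\ell h'+2\V(\Re\bar\ell h')\ell+\mathcal R .
\]
Then $F(u)-F_\nu$ has Fourier support in $|\xi|\leq2\nu+4<4\nu$. By \eqref{eq:X4}--\eqref{eq:dens},
\[
\||V_\ell|^{1/2}h'\|_{L^2_{t,x}}^2+\|\ell h'\|_{L^2_{t,x}}^2\lesssim\|h'\|_Y^2+\|V-V_\ell\|_{L^2_{t,x}}\|h'\|_{L^4_{t,x}}^2\lesssim\alpha(\nu)^2 .
\]
Cauchy-Schwarz and \eqref{eq:dom} therefore give, for every function $\psi$,
\begin{equation}\label{eq:force}
\|F_\nu\psi\|_{L^1_{t,x}}\lesssim\alpha(\nu)\|q^{1/2}\psi\|_{L^2_{t,x}}+\alpha(1)^2\|\psi\|_{L^3_tL^6_x}\leq D\big(\nu^{1/2}\|q^{1/2}\psi\|_{L^2_{t,x}}+\|\psi\|_{L^3_tL^6_x}\big).
\end{equation}

\emph{The Strichartz norms.} We argue by duality. Let $t_*$ attain the minimum $\beta(1)$, and work on $[t_*,\max I]$; the other side of $t_*$ is symmetric. Let $f$ be a test function of norm at most one in either $L^1_tL^2_x$ or $L^{3/2}_tL^{6/5}_x$. Solve $(i\p_t+\Delta)\psi=\Pi_\omega f$ with $\psi(\max I)=0$. The Strichartz estimates, followed by Proposition \ref{prop:bil}, give
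\[
\|\psi\|_{L^\infty_tL^2_x}+\|\psi\|_{L^3_tL^6_x}+\nu^{1/2}\|q^{1/2}\psi\|_{L^2_{t,x}}\lesssim1 .
\]
By the Fourier support of $\psi$, we have $\jp{u,\psi}=\jp{h,\psi}$ and $\frac{d}{dt}\jp{u,\psi}=i\jp{w,f}-i\jp{F_\nu,\psi}$. Integrating and using \eqref{eq:force},
\[
\Big|\int\jp{w,f}\,dt\Big|\leq|\jp{h(t_*),\psi(t_*)}|+\|F_\nu\psi\|_{L^1_{t,x}}\lesssim D .
\]
Thus $\|w\|_{L^\infty_tL^2_x}+\|w\|_{L^3_tL^6_x}\lesssim D$, and so also $\|w\|_{L^4_{t,x}}\lesssim D$.

\emph{The $Y$ norm.} Let $\Sigma=\nu^{1/2}\sup_y\|q^{1/2}\tau_yw\|_{L^2_{t,x}}$, which is finite because $q$ is bounded. We have $(i\p_t+\Delta)w=\Pi_\omega F_\nu$. Choose $\tilde w$ with $|\tilde w|=|w|$ and $\overline{\tilde w}\,\Pi_\omega F_\nu\geq0$. By \eqref{eq:force} and Lemma \ref{lem:HA}(ii),
\[
\|w\,\Pi_\omega F_\nu\|_{L^1_{t,x}}=\int_I\jp{F_\nu,\Pi_\omega\tilde w}\,dt\lesssim D(\Sigma+D).
\]
Proposition \ref{prop:bil} now gives $\Sigma^2\lesssim D^2+D\Sigma$, so $\Sigma\lesssim D$. Finally, by \eqref{eq:dens} and \eqref{eq:dom}, the weight $|u|^2+|V|$ is at most $Cq$ plus a function of $L^2_{t,x}$ norm $O(1)$. Hence $\|w\|_Y\lesssim\Sigma+\|w\|_{L^4_{t,x}}\lesssim D$.
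\end{proof}

\begin{cor}\label{cor:step}
There is $C_1=C_1(M_c)$ such that, for all $A$ sufficiently large in terms of $M_c$,
\[
\alpha(\lambda)\leq A^{-5}\quad\Longrightarrow\quad\alpha(A\lambda)\leq C_1\beta(\lambda)+A^{-4}\alpha(\lambda).
\]
\end{cor}
\begin{proof}
Apply Proposition \ref{prop:step} ten times, with $\nu=8^{-1}A\lambda,\dots,8^{-10}A\lambda$. By \eqref{eq:recenter}, $\alpha(8^{-10}A\lambda)\lesssim\alpha(\lambda)$. Thus $\alpha(A\lambda)\lesssim\beta(\lambda)+A^{-5}\alpha(\lambda)+\alpha(\lambda)^2$, with a constant independent of $A$.
\end{proof}

By Galilean invariance, the corollary also holds with all projections centered at any fixed $\xi\in\R^2$.

\subsection{Step 2: Joining intervals}

\begin{proof}[Proof of Theorem \ref{thm:LTS}]
Fix $A$ large in terms of $M_c$. The norms $\|u\|_{L^{5/2}_tL^{10}_x(I_j)}$ are bounded. So \eqref{eq:loc}, interpolation, and \eqref{eq:X4} provide $R\geq C_0$ such that
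\begin{equation}\label{eq:base}
\|P^{\xi_j}_{>\lambda}u\|_{X(I_j)}\leq A^{-8}\qquad\text{for all }j\text{ and all }\lambda\geq RN_j .
\end{equation}
Let $C_2=4AR$. For a block $B$, put $I_B=\bigcup_{j\in B}I_j$, $K_B=\sum_{j\in B}N_j$, and $\xi_B=\xi_{\min B}$. We claim that
\begin{equation}\label{eq:claim}
\|P^{\xi_B}_{>\lambda}u\|_{X(I_B)}\leq A^{-7}\qquad\text{for all }\lambda\geq C_2K_B .
\end{equation}

We induct on the cardinality of $B$. Singletons are covered by \eqref{eq:base}. Otherwise, partition $B$ from left to right into blocks $B'$, each as long as possible subject to being a singleton or satisfying $K_{B'}\leq K_B/(4A)$. Any two consecutive pieces have total weight greater than $K_B/(4A)$, so there are at most $8A+1$ pieces. Each is strictly smaller than $B$.

Put $\lambda'=\lambda/(4A)\geq RK_B$. For every piece, \eqref{eq:base} or the induction hypothesis gives $\|P^{\xi_{B'}}_{>\lambda'}u\|_{X(I_{B'})}\leq A^{-7}$. Also $|\xi_B-\xi_{B'}|\leq C_0K_B\leq\lambda'$. By \eqref{eq:recenter} and subadditivity,
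\[
\|P^{\xi_B}_{>\lambda/A}u\|_{X(I_B)}\leq C(8A+1)A^{-7}\leq A^{-5}.
\]
At the left endpoint of $I_B$, \eqref{eq:base} gives $\|P^{\xi_B}_{>\lambda/A}u\|_2\leq A^{-8}$. Corollary \ref{cor:step} now bounds the left side of \eqref{eq:claim} by $C_1A^{-8}+A^{-9}\leq A^{-7}$. This proves the claim.

Take $B=\{0,\dots,n-1\}$, so that $\xi_B=0$. By \eqref{eq:claim}, Corollary \ref{cor:step} applies on $[0,t_n]$ at every frequency $A^s\lambda$. It gives $\alpha(A^{s+1}\lambda)\leq C_1\beta(\lambda)+A^{-4}\alpha(A^s\lambda)$, and the theorem follows by induction on $s$.
\end{proof}

\section{Proof of the bilinear estimate}\label{sec:BSE}

\subsection{Frequency-localized conservation laws}
The nonlinear force in \eqref{eq:DS} is known to be a divergence (cf.\ \cite{Ros}). For real $\rho\in L^2(\R^2)$, put $r_k=\p_k\p_1\Delta^{-1}\rho$ and
\[
T_{kl}[\rho]=\tfrac{\mu}{2}\delta_{kl}\rho^2-\delta_{l1}\rho r_k+r_kr_l-\tfrac12\delta_{kl}|r|^2 .
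\]
Using $\p_lr_l=\p_1\rho$ and $\p_lr_k=\p_kr_l$, one finds
\begin{equation}\label{eq:T}
\p_lT_{kl}[\rho]=\rho\,\p_k\V\rho,\qquad T_{kk}[\rho]=\rho\V\rho,\qquad\|T[\rho]-T[\rho']\|_1\lesssim(\|\rho\|_2+\|\rho'\|_2)\|\rho-\rho'\|_2,
\end{equation}
where the first identity requires $\rho\in H^1$. The next lemma controls the truncation errors both here and in Section \ref{sec:QS}.

\begin{lemma}[Truncation errors]\label{lem:cons}
Let $v=P_{\leq100\lambda}u$, $p=\Im(\bar v\nabla v)$, and $\varrho=P_{\leq20\lambda}|u|^2$. Then
\begin{align}
\p_t|v|^2+2\p_kp_k&=\sigma_0,\label{eq:mass}\\
\p_tp_k+\p_l\big(2\Re(\p_k\bar v\,\p_lv)-\tfrac12\p_k\p_l|v|^2+T_{kl}[\varrho]\big)&=\sigma_k,\label{eq:mom}
\end{align}
where, for $k=1,2$ and every real $\Phi\in L^\infty(I\times\R^2)$ with Fourier support in $|\xi|\leq\lambda$,
\[
\int_I\Big|\int\Phi\sigma_0\,dx\Big|dt+\lambda^{-1}\int_I\Big|\int\Phi\sigma_k\,dx\Big|dt\lesssim\|\Phi\|_{L^\infty_{t,x}}\alpha(\lambda)^2 .
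\]
\end{lemma}

Because $F(u)\in L^1_tL^2_x$, the function $v$ is absolutely continuous in time with values in every $H^s$. Also $\varrho$ is bounded in every $H^s$. This justifies the differentiations and integrations by parts here and below.

\begin{proof}
We may assume $\lambda=1$ and $|\Phi|\leq1$, so that $|\nabla\Phi|\lesssim1$ by Bernstein's inequality. Write $P=P_{\leq100}$ and $\tilde V=P_{\leq20}V=\V\varrho$. Then $v=\ell+Ph$, and
\[
(i\p_t+\Delta)v=\tilde Vv+e,\qquad e=[P,\tilde V]u+P((V-\tilde V)u).
\]
As $\tilde V$ is real, direct differentiation and \eqref{eq:T} give \eqref{eq:mass} and \eqref{eq:mom} with
\[
\sigma_0=2\Im(\bar ve),\qquad\sigma_k=\Re(\bar e\,\p_kv-\bar v\,\p_ke)+(\varrho-|v|^2)\p_k\tilde V .
\]

\emph{The terms containing $e$.} After an integration by parts, it suffices to bound $\int_I|\jp{e,\Xi v}|\,dt$, where $\Xi$ is one of the operators $\Phi$, $(\p_k\Phi)$, $\Phi\p_k$. Note that $\Xi\ell$ has Fourier support in $|\xi|\leq3$, and that $|\Xi Pf|\leq f^\sharp$ for any $f$.

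The skew-adjoint operator $[P,\tilde V]$ annihilates all functions with Fourier support in $|\xi|\leq3$. Hence
\[
|\jp{[P,\tilde V]u,\Xi v}|=|\jp{[P,\tilde V]h,\Xi Ph}|\leq\int V^\sharp h^\sharp h^\sharp\,dx .
\]
Next, $V-\tilde V=P_{>20}(V-V_\ell)$ is orthogonal to $\ell\,\overline{\Xi\ell}$. Hence
\[
|\jp{P((V-\tilde V)u),\Xi v}|=\Big|\int(V-\tilde V)\big(h\,\overline{P\Xi v}+\ell\,\overline{P\Xi Ph}\big)dx\Big|\lesssim\|V-V_\ell\|_2\|u^\sharp h^\sharp\|_2 .
\]
By \eqref{eq:sharp} and \eqref{eq:dens}, both expressions have time integral $O(\alpha(1)^2)$.

\emph{The last term of $\sigma_k$.} We have
\[
\varrho-|v|^2=\big(|h|^2-|Ph|^2\big)+2\Re\big(\bar\ell\,(1-P)h\big)-P_{>20}\big(|u|^2-|\ell|^2\big).
\]
Integrate the three summands against $\Phi\p_k\tilde V$, which is bounded by $V^\sharp$ and has Fourier support in $|\xi|\leq41$. The first contributes $O(\alpha(1)^2)$ by \eqref{eq:sharp}. The second has Fourier support in $|\xi|\geq98$ and contributes nothing. The third is orthogonal to $\Phi\p_kV_\ell$, so there we may replace $\tilde V$ by $\tilde V-V_\ell=P_{\leq20}(V-V_\ell)$. Its contribution is then $O(\alpha(1)^2)$ by Cauchy-Schwarz and \eqref{eq:dens}.
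\end{proof}

\subsection{Transport of mass}

\begin{proof}[Proof of Proposition \ref{prop:bil}]
The hypotheses and the right side are unchanged by translating $\psi$, so we take $y=0$. Replacing $\psi$ by $P_{\leq R}\psi$ and letting $R\to\infty$ at the end, we may assume that $\psi$ has bounded Fourier support. Define
\[
\gamma(s)=\frac{\sin(s/2)}{s},\qquad\Theta(s)=\int_{-\infty}^s\big(\gamma(s')^2+\gamma(s'+\pi)^2\big)ds'.
\]
The Fourier transform of $\gamma$ is supported in $[-\frac12,\frac12]$. The function $\Theta$ is bounded, has Fourier support in $[-1,1]$, and satisfies $\Theta'(s)\geq(|s|+\pi)^{-2}$. With $v=P_{\leq100}u$, let
\[
\mathcal G(t)=\iint\Theta((x-y)\cdot\omega)\,|\psi(t,x)|^2|v(t,y)|^2\,dx\,dy,
\]
so that $0\leq\mathcal G\lesssim\|\psi\|^2_{L^\infty_tL^2_x}$. Write $\p_\omega=\omega\cdot\nabla$, and suppress the argument $(x-y)\cdot\omega$. The mass identity for $\psi$ and \eqref{eq:mass} give
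\begin{align}
\mathcal G'&=2\iint\Theta'\Big(\Im(\bar\psi\p_\omega\psi)(x)|v(y)|^2-|\psi(x)|^2\Im(\bar v\p_\omega v)(y)\Big)dx\,dy\label{eq:G1}\\
&\quad+\iint\Theta\Big(2\Im(\bar\psi f)(x)|v(y)|^2+|\psi(x)|^2\sigma_0(y)\Big)dx\,dy.\label{eq:G2}
\end{align}
The function $\Phi(t,y)=\int\Theta((x-y)\cdot\omega)|\psi(t,x)|^2dx$ has Fourier support in the unit ball. By Lemma \ref{lem:cons} and $\alpha(1)\leq1$, the time integral of \eqref{eq:G2} is $O(\|\psi f\|_{L^1_{t,x}}+\|\psi\|^2_{L^\infty_tL^2_x})$.

As a function of either variable, $\Theta'$ is a sum of two squares $\eta^2$, where $\eta$ is real with Fourier support in $|\xi|\leq\frac12$. For such $\eta$ and any $w\in H^1$,
\[
\int\eta^2\Im(\bar w\p_\omega w)=\int\Im\big(\overline{\eta w}\,\p_\omega(\eta w)\big)=\int(\xi\cdot\omega)|\widehat{\eta w}|^2d\xi .
\]
This is at least $(\nu-\frac12)\|\eta w\|_2^2$ for $w=\psi$, and at most $(200+\frac12)\|\eta w\|_2^2$ for $w=v$. So the right side of \eqref{eq:G1} is at least
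\[
2(\nu-201)\iint\Theta'\,|\psi(x)|^2|v(y)|^2dx\,dy\gtrsim\nu\int q|\psi|^2dx .
\]
Integration over $I$ finishes the proof.
\end{proof}

\section{Rigidity: Rapid frequency cascade}\label{sec:RFC}

From now on $u$ is admissible, and implicit constants may depend on $u$.

\begin{thm}[No rapid frequency cascade]\label{thm:RFC}
No admissible solution has $K:=\sum_jN_j<\infty$.
\end{thm}
\begin{proof}
If $K<\infty$, then $N_j\to0$, $|\xi_j|\leq C_0K$, and $\xi_j$ converges to some $\xi_\infty$. Let $\lambda=2C_2K$. By \eqref{eq:loc} and \eqref{eq:recenter}, $\|P_{>\lambda}u(t_n)\|_2\to0$. Letting $n\to\infty$ in Theorem \ref{thm:LTS}, we get $\|P_{>A^s\lambda}u(t)\|_2\leq A^{-4s}$ for all $s\geq0$ and all $t$ in the forward lifespan. Thus $u$ is bounded in $H^3$ there.

Let $w$ be the Galilean transform of $u$ that moves $\xi_\infty$ to the origin. It is also bounded in $H^3$. Hence $w\in C_tH^2_x\cap C^1_tL^2_x$, and differentiation shows that $E(w(t))$ is constant. By \eqref{eq:loc}, $\|P_{>\eps}w(t_j)\|_2\to0$ for every $\eps>0$. Interpolation with the $H^3$ bound gives $\|\nabla w(t_j)\|_2\to0$, and therefore $E(w)=0$. But \eqref{eq:GN} gives
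\[
E(w)\geq\tfrac12(1-M_c/M_*)\|\nabla w(0)\|_2^2>0 .\qedhere
\]
\end{proof}

\section{Rigidity: Quasi-soliton}\label{sec:QS}

\begin{thm}[No quasi-soliton]\label{thm:QS}
No admissible solution has $\sum_jN_j=\infty$.
\end{thm}

\subsection{Preliminaries}
We first flatten the narrow peaks of the sequence $N_j$. The lemma is a closed-form version of Dodson's smoothing algorithm \cite{D15}.

\begin{lemma}[Smoothing]\label{lem:smooth}
For an integer $m\geq1$, let $\tilde N_j=\max_B\min_{i\in B}N_i$, where $B$ ranges over the blocks of cardinality $m$ containing $j$. Then:
\begin{enumerate}[(i)]
\item $C_0^{-m}N_j\leq\tilde N_j\leq N_j$;
\item if $\tilde N_j\neq\tilde N_{j+1}$, then both lie between $N_j$ and $N_{j+1}$;
\item $\sum_{j<n}|\tilde N_{j+1}-\tilde N_j|\leq1+\frac2m\sum_{j<n}\tilde N_j$ for all $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Theorem \ref{thm:adm}(i). For (ii), let $|j-j'|=1$ and $\tilde N_j>\tilde N_{j'}$. An optimal block for $j$ omits $j'$. Shifting it one step toward $j'$ shows that $\tilde N_{j'}\geq\min(N_{j'},\tilde N_j)$. Hence $N_{j'}\leq\tilde N_{j'}<\tilde N_j\leq N_j$.

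For (iii), the set $E_r=\{j:\tilde N_j>r\}$ is a union of blocks of cardinality $m$. So at most $|E_r\cap[0,n)|/m$ of its maximal runs lie in $[0,n)$, and at most one other run meets $[0,n]$. Therefore
\[
\sum_{j<n}|1_{E_r}(j+1)-1_{E_r}(j)|\leq1+\tfrac2m|E_r\cap[0,n)|.
\]
Integrate over $0<r<1$.
\end{proof}

\subsection{Construction of Morawetz functional}
Let $\zeta\geq0$ be a nonzero radial Schwartz function with Fourier support in the unit ball, and let $b=\zeta*\frac{z}{|z|}$. This vector field is odd, is bounded with all its derivatives, and has Fourier support in the unit ball. Its Jacobian
\[
\nabla b(z)=\int\frac{\zeta(z-w)}{|w|}\Big(\mathrm{Id}-\frac{w\otimes w}{|w|^2}\Big)dw
\]
is symmetric, nonnegative, and even. By radial symmetry we may normalize $\zeta$ so that $\nabla b(0)=\mathrm{Id}$. The projection in the integrand annihilates $w$, so
\[
z\cdot\nabla b(z)z\leq\int\zeta(z-w)\frac{|z-w|^2}{|w|}\,dw\lesssim1 .
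\]
Given a positive, continuous, piecewise affine function $\kappa(t)$, put $a(t,z)=b(\kappa(t)z)$ and $H=\nabla_za$. Then
\begin{equation}\label{eq:a}
H\geq0,\qquad|H|\lesssim\kappa,\qquad z\cdot Hz\lesssim\kappa^{-1},\qquad\p_ta=(\kappa'/\kappa)Hz .
\end{equation}

Let $\lambda\geq\sup\kappa$, and let $v,p,\varrho$ be as in Lemma \ref{lem:cons}. Put $U=v(x)\bar v(y)$ and $Z=(\nabla_x+\nabla_y)U$. Below, $a$ and $H$ are evaluated at $z=x-y$. Define
\[
\mathcal M(t)=\iint a\cdot p(x)\,|v(y)|^2\,dx\,dy=\frac12\iint a\cdot\Im(\bar UZ)\,dx\,dy,
\]
where the second equality holds because $a$ is odd. Also define
\[
\mathcal D(t)=\iint\bar Z\cdot HZ\,dx\,dy\geq0,\qquad\mathcal N(t)=\iint H_{kl}\,T_{kl}[\varrho](x)\,|v(y)|^2\,dx\,dy .
\]
Expanding $Z$ gives
\[
\mathcal D=\iint H_{kl}\Big(2\Re(\p_k\bar v\p_lv)(x)|v(y)|^2+\tfrac12\p_k|v|^2(x)\,\p_l|v|^2(y)-2p_k(x)p_l(y)\Big)dx\,dy .
\]
Hence \eqref{eq:mass}, \eqref{eq:mom}, and integration by parts yield
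\[
\mathcal M'=\mathcal D+\mathcal N+\frac{\kappa'}{2\kappa}\iint Hz\cdot\Im(\bar UZ)+\iint a_k\big(\sigma_k(x)|v(y)|^2+p_k(x)\sigma_0(y)\big).
\]

Fix $\eps\in(0,\frac14]$ with $M_c/M_*\leq1-4\eps$. By Cauchy-Schwarz for the form $H$ and \eqref{eq:a}, the third term has modulus at most $\eps\mathcal D+C(\kappa')^2/\kappa^3$. To the last term we apply Lemma \ref{lem:cons}. The functions $a_k*|v|^2=O(1)$ and $a_k*p_k=O(\lambda)$ have Fourier support in $|\xi|\leq\kappa\leq\lambda$, so they can serve as $\Phi$. We obtain
\begin{equation}\label{eq:Mor}
\int_0^{t_n}\big((1-\eps)\mathcal D+\mathcal N\big)dt\lesssim|\mathcal M(0)|+|\mathcal M(t_n)|+\int_0^{t_n}\frac{(\kappa')^2}{\kappa^3}dt+\lambda\|P_{>\lambda}u\|^2_{X([0,t_n])},
\end{equation}
with a constant independent of $n$, $\lambda$, and $\kappa$.

\subsection{Lower bound in the defocusing and focusing cases}

\begin{lemma}[Coercivity]\label{lem:coer}
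There are $c,\theta\in(0,1)$ and $\lambda_*\geq1$ with the following property. Suppose that $\lambda\geq\max(\lambda_*,|\xi_j|)$, that $\kappa(t_j)\leq\theta N_j$, and that $C_0^{-1}\leq\kappa/\kappa(t_j)\leq C_0$ on $I_j$. Then
\[
\int_{I_j}\big((1-\eps)\mathcal D+\mathcal N\big)dt\geq c\,\kappa(t_j).
\]
\end{lemma}
\begin{proof}
Take $\lambda_*=R$ and $\theta=R^{-2}$ with $R$ large. We write $o(1)$ for quantities that vanish as $R\to\infty$, uniformly in $j$, $\lambda$, and $\kappa$. Spacetime norms are over $I_j\times\R^2$. Let $\chi=\chi_{j,R}$ and $f=\chi v$.

Since $|\xi_j|+2RN_j\leq3\lambda$, \eqref{eq:recenter} and \eqref{eq:loc} show that $u-v$ and $u-f$ are $o(1)$ in $L^\infty_tL^2_x\cap L^4_{t,x}$. Likewise,
\[
|u|^2-\varrho=P_{>20\lambda}\big(|u|^2-|P^{\xi_j}_{\leq RN_j}u|^2\big)
\]
is $o(1)$ in $L^2_{t,x}$. By \eqref{eq:T}, the tensors $T[\varrho]$, $T[|u|^2]$, and $T[|f|^2]$ differ by $o(1)$ in $L^1_{t,x}$. By \eqref{eq:T} and Theorem \ref{thm:adm}(ii), the family $T[|u_j|^2]$ is precompact in $L^1_{t,x}$. Undoing the symmetries gives $\|(1-\chi)T[|u|^2]\|_{L^1_{t,x}}=o(1)$.

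\emph{The nonlinear term.} If $x,y\in\operatorname{supp}\chi(t)$, then $\kappa|x-y|\leq4C_0/R$, so $H/\kappa=\mathrm{Id}+o(1)$. For all $x,y$ we therefore have
\[
|H/\kappa-\mathrm{Id}|\lesssim o(1)+(1-\chi(x))+(1-\chi(y)).
\]
Combining this with the preceding paragraph and the trace identity in \eqref{eq:T},
\begin{equation}\label{eq:N}
\int_{I_j}\big|\mathcal N/\kappa-M_cW(f)\big|\,dt=o(1).
\end{equation}

\emph{The kinetic term.} Let $Z_f=(\nabla_x+\nabla_y)(f(x)\bar f(y))$, and let $\|\cdot\|$ be the norm of $L^2(\R^4)$. As $H\geq0$ everywhere, $\mathcal D/\kappa\geq(1-\eps)\|\chi(x)\chi(y)Z\|^2$ for large $R$. Also $\|Z_f-\chi(x)\chi(y)Z\|\lesssim N_j/R$. Hence
\begin{equation}\label{eq:D}
(1-\eps)\mathcal D/\kappa\geq(1-3\eps)\|Z_f\|^2-CN_j^2/R^2,
\end{equation}
and the last term has integral $o(1)$ over $I_j$. With $\xi=M(f)^{-1}\int\Im(\bar f\nabla f)$, expansion gives
\[
\|Z_f\|^2=2M(f)\|\nabla f\|_2^2-2\Big|\int\Im(\bar f\nabla f)\Big|^2=2M(f)\|\nabla(e^{-ix\cdot\xi}f)\|_2^2 .
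\]
Apply \eqref{eq:GN} and the ordinary Gagliardo-Nirenberg inequality to $e^{-ix\cdot\xi}f$. They give
\[
(1-3\eps)\|Z_f\|^2+M_cW(f)\geq(1-3\eps-M_c/M_*)\|Z_f\|^2\geq\eps\|Z_f\|^2\gtrsim\|f\|_4^4 .
\]
Multiply by $\kappa\sim\kappa(t_j)$ and integrate over $I_j$. Since $\|f\|^4_{L^4_{t,x}}=1+o(1)$, the lemma follows from \eqref{eq:N} and \eqref{eq:D} when $R$ is large.
\end{proof}

\subsection{Conclusion of proof}

\begin{proof}[Proof of Theorem \ref{thm:QS}]
Suppose that $K_n\to\infty$. Let $\kappa$ be affine on each $I_j$, with $\kappa(t_j)=\theta\tilde N_j$. Then $\kappa\leq1$, and by Lemma \ref{lem:smooth}(i) and (ii) it satisfies the hypotheses of Lemma \ref{lem:coer} for every $j$. If $\kappa$ is not constant on $I_j$, then $\kappa\sim\theta N_j$ there and $|\tilde N_{j+1}-\tilde N_j|\lesssim N_j$. Since $|I_j|\sim N_j^{-2}$,
\[
\int_0^{t_n}\frac{(\kappa')^2}{\kappa^3}dt\lesssim\theta^{-1}\sum_{j<n}|\tilde N_{j+1}-\tilde N_j|\leq\theta^{-1}\Big(1+\frac2m\sum_{j<n}\tilde N_j\Big),
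\]
with a constant independent of $m$.

Let $\lambda\geq\max(\lambda_*,C_2K_n)$, so that $|\xi_j|\leq\lambda$ for $j\leq n$. By Lemma \ref{lem:coer}, the left side of \eqref{eq:Mor} is at least $c\theta\sum_{j<n}\tilde N_j$. Fix $m$ so large that half of this absorbs the sum in the last display. By Lemma \ref{lem:smooth}(i),
\begin{equation}\label{eq:final}
K_n\lesssim1+|\mathcal M(0)|+|\mathcal M(t_n)|+\lambda\|P_{>\lambda}u\|^2_{X([0,t_n])},
\end{equation}
with a constant independent of $n$ and $\lambda$.

Now fix an integer $s\geq0$, take $\lambda=A^sC_2K_n$, and let $n\to\infty$. The expression $Z=\nabla v(x)\bar v(y)+v(x)\overline{\nabla v(y)}$ is unchanged when $\nabla v$ is replaced by $(\nabla-i\xi_j)v$. So for $j\in\{0,n\}$, by $N_j\leq1$ and \eqref{eq:loc},
\[
|\mathcal M(t_j)|\lesssim\|(\nabla-i\xi_j)v(t_j)\|_2\lesssim\lambda^{1/2}+\lambda\|P^{\xi_j}_{>\lambda^{1/2}N_j}u(t_j)\|_2=o(K_n).
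\]
Theorem \ref{thm:LTS} gives
\[
\|P_{>\lambda}u\|_{X([0,t_n])}\leq2C_1\|P_{>C_2K_n}u(0)\|_2+A^{-4s}=A^{-4s}+o(1).
\]
Dividing \eqref{eq:final} by $K_n$ and passing to the limit, we obtain $1\lesssim A^{-7s}$ with a constant independent of $s$. This is false for large $s$.
\end{proof}

Theorems \ref{thm:RFC} and \ref{thm:QS} together contradict Theorem \ref{thm:adm}. Hence $M_c\geq M_*$, and Theorem \ref{thm:main} is proved.

\begin{remark}[General coefficients]
The general elliptic-elliptic system corresponds to $\V=\mu-\p_1^2(c_1\p_1^2+c_2\p_2^2)^{-1}$ with $c_1,c_2>0$. The proof covers it, with $M_*\in(0,\infty]$ the largest constant for which \eqref{eq:GN} holds. Only the formula for $T$ changes: put $r_k=\p_k\p_1(c_1\p_1^2+c_2\p_2^2)^{-1}\rho$, and replace $r_kr_l$ by $c_lr_kr_l$ (no sum) and $|r|^2$ by $c_1r_1^2+c_2r_2^2$. Then \eqref{eq:T} still holds.
\end{remark}

\begin{thebibliography}{99}

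\bibitem{CW} T. Cazenave and F. Weissler, \emph{The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$}, Nonlinear Anal. 14 (1990), 807--836.

\bibitem{Cip} R. Cipolatti, \emph{On the existence of standing waves for a Davey-Stewartson system}, Comm. Partial Differential Equations 17 (1992), 967--988.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, \emph{Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$}, Ann. of Math. 167 (2008), 767--865.

\bibitem{DS} A. Davey and K. Stewartson, \emph{On three-dimensional packets of surface waves}, Proc. Roy. Soc. London Ser. A 338 (1974), 101--110.

\bibitem{D12} B. Dodson, \emph{Global well-posedness and scattering for the defocusing, $L^2$-critical nonlinear Schr\"odinger equation when $d\geq3$}, J. Amer. Math. Soc. 25 (2012), 429--463.

\bibitem{D15} B. Dodson, \emph{Global well-posedness and scattering for the mass critical nonlinear Schr\"odinger equation with mass below the mass of the ground state}, Adv. Math. 285 (2015), 1589--1618.

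\bibitem{D16} B. Dodson, \emph{Global well-posedness and scattering for the defocusing, $L^2$-critical, nonlinear Schr\"odinger equation when $d=2$}, Duke Math. J. 165 (2016), 3435--3516.

\bibitem{GS} J.-M. Ghidaglia and J.-C. Saut, \emph{On the initial value problem for the Davey-Stewartson systems}, Nonlinearity 3 (1990), 475--506.

\bibitem{Gl} J. Glimm, \emph{Solutions in the large for nonlinear hyperbolic systems of equations}, Comm. Pure Appl. Math. 18 (1965), 697--715.

\bibitem{IT} M. Ifrim and D. Tataru, \emph{Global solutions for 1D cubic defocusing dispersive equations: Part I}, Forum Math. Pi 11 (2023).

\bibitem{KM} C. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. 166 (2006), 645--675.

\bibitem{Ker} S. Keraani, \emph{On the blow up phenomenon of the critical nonlinear Schr\"odinger equation}, J. Funct. Anal. 235 (2006), 171--192.

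\bibitem{KTV} R. Killip, T. Tao, and M. Visan, \emph{The cubic nonlinear Schr\"odinger equation in two dimensions with radial data}, J. Eur. Math. Soc. 11 (2009), 1203--1258.

\bibitem{KV} R. Killip and M. Visan, \emph{Nonlinear Schr\"odinger equations at critical regularity}, in Evolution Equations, Clay Math. Proc. 17, Amer. Math. Soc., 2013, 325--437.

\bibitem{MMRZ} Z. Ma, C. Miao, M. Rosenzweig, and J. Zheng, \emph{Global well-posedness and scattering for mass-critical Hartree equation}, arXiv:2609.28454 (2026).

\bibitem{MV} F. Merle and L. Vega, \emph{Compactness at blow-up time for $L^2$ solutions of the critical nonlinear Schr\"odinger equation in 2D}, Internat. Math. Res. Notices (1998), 399--425.

\bibitem{PSSW} G. Papanicolaou, C. Sulem, P.-L. Sulem, and X.-P. Wang, \emph{The focusing singularity of the Davey-Stewartson equations for gravity-capillary surface waves}, Phys. D 72 (1994), 61--86.

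\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 261--290.

\bibitem{Ros} M. Rosenzweig, \emph{Global well-posedness and scattering for the elliptic-elliptic Davey-Stewartson system at $L^2$-critical regularity}, arXiv preprint (August 2018).

\bibitem{SZ} Q. Su and Z. Zhao, \emph{Global well-posedness and scattering for the three-dimensional defocusing cubic Schr\"odinger equation in $H^s$, $s>\frac12$}, arXiv:2609.24830 (2026).

\bibitem{Tao} T. Tao, \emph{Nonlinear Dispersive Equations: Local and Global Analysis}, CBMS 106, Amer. Math. Soc., 2006.

\bibitem{TVZ} T. Tao, M. Visan, and X. Zhang, \emph{Minimal-mass blowup solutions of the mass-critical NLS}, Forum Math. 20 (2008), 881--919.

\bibitem{TZ} L. Tu and Y. Zhou, \emph{Physical space proof of bilinear estimates and applications to nonlinear dispersive equations}, arXiv:2410.13656 (2024).

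\bibitem{Wang} J. Wang, \emph{A new proof of global well-posedness for the mass-critical nonlinear Schr\"odinger equation and its extension to Hamiltonian systems}, arXiv:2611.41180 (2026).

\end{thebibliography}
\end{document}
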